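\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\BM}{\mathcal{BM}}
\newcommand{\bim}{\mathbin{\rhd\!\!\rhd}}

\begin{document}

\title{A short proof of the bi-monotonic moment-cumulant formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the moment-cumulant formula of Gu, Hasebe, and
Skoufranis for bi-monotonic independence, including the associativity of the
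product and the existence and uniqueness of the cumulants. The proof starts
from the definition of the product and quotes no theorem. The moments of sums
of independent copies satisfy one polynomial identity in two variables $s$ and
$t$. Its linear term in $s$ gives the cumulants, and its limit along $st=1$ is
the moment-cumulant formula.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Muraki's monotonic independence \cite{M2001} depends on the order of the
algebras, so its cumulants cannot be characterized by a vanishing condition.
Hasebe and Saigo \cite{HS1,HS2} required instead that summing $N$ independent
copies should multiply each cumulant by $N$. Following Voiculescu's
introduction of pairs of faces \cite{V2014}, Gu, Hasebe, and Skoufranis
\cite{GHS} carried this theory over to pairs of algebras. Their main theorem
\cite[Theorem 3.9]{GHS} is the formula
\begin{equation}\label{eq:intro}
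\varphi(a_1\cdots a_n)=\sum_{(\pi,\lambda)\in\BM(\chi)}\frac{1}{|\pi|!}
\prod_{V\in\pi}K_{\chi|_V}\big((a_1,\dots,a_n)|_V\big),
\end{equation}
which expands a moment in bi-monotonic cumulants over the bi-monotonic
partitions. Here and below, ``bi-monotonic'' means type I in the terminology
of \cite{GHS}.

The proof in \cite{GHS} has two parts. In the first, the mixed moments of two
pairs are found by a centring argument from Charlesworth's characterization of
conditional bi-freeness \cite{C2019}, and associativity is deduced. The second
follows \cite{HS2}. The moments of a sum of $N$ copies are shown to be
polynomials in $N$ by induction and summation of powers. The semigroup law for
$s+t$ copies then gives a system of differential equations, which is
integrated by a further induction that removes the last block of a partition.

Other approaches to formulae of this kind go through general theories.
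Ebrahimi-Fard and Patras \cite{EP2018} use the exponential of a shuffle
algebra. Manzel and Sch\"urmann \cite{MS2017} and Gerhold and Var\v{s}o
\cite{GV2023} use convolution exponentials attached to universal products. The
work closest to this note is that of Hasebe and Lehner \cite{HL2023}. They
attach a cumulant to every ordered set partition, prove an inversion formula in
the incidence algebra of such partitions, and then show that in the monotonic
case each partitioned cumulant either factorizes or vanishes.

The proof given here is as follows. A direct calculation shows that a mixed
moment, with letters drawn from the pairs numbered $\omega(1),\dots,\omega(n)$,
factorizes over an explicit partition $\sigma(\omega)$. Let $m_V(N)$ be the
moment of the letters indexed by $V$ after each is replaced by a sum of $N$
independent copies. Viewing $st$ copies as $s$ groups of $t$ gives
\[
m_{[n]}(st)=\sum_{k=1}^n\binom{s}{k}
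\sum_{\omega:[n]\twoheadrightarrow[k]}\ \prod_{V\in\sigma(\omega)}m_V(t),
\qquad [n]=\{1,\dots,n\}.
\]
This is an identity of polynomials, so one may take $s=N$ and $t=1/N$. The left
side is then $\varphi(a_1\cdots a_n)$. As $N\to\infty$, the right side tends
term by term to the right side of \eqref{eq:intro}, with the weight $1/k!$
coming from $\binom Nk$. Thus there is no differential equation to solve, no
recursion on partitions, and no incidence or Hopf algebra. Charlesworth's
theorem is not needed either. The monotonic formula of \cite{HS2} is not
assumed, and is recovered when $\chi$ is constant.

Several ingredients are borrowed. The definition of a cumulant as a linear
coefficient, and the arguments for uniqueness and extensivity, are from
\cite{HS1,HS2}. The binomial expansion \eqref{eq:binomial} and the resulting
expression for cumulants in terms of moments appear, for general spreadable
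sequences, in \cite{HL2023}. Counting factors to see which terms survive is the
usual method for Poisson-type limit theorems \cite{S1990,M2001,LS2005}. The
principle that the weights in a moment-cumulant formula are the ``highest
coefficients'' of the product is also known; see \cite{MS2017,GV2023} and
\cite[Section 4]{HS2}. The argument in the last reference uses the vanishing of
mixed cumulants and, as noted there, does not cover the monotonic case. What
this note adds is the direct calculation of the two-pair moments, and the
observation that the substitution $t=1/s$ makes the factor count a complete
proof of \eqref{eq:intro}.

Three sections follow. Section \ref{sec:indep} computes mixed moments and
proves associativity. Section \ref{sec:cumulants} constructs the cumulants and
proves \eqref{eq:intro}. Section \ref{sec:negative}, which is not needed for
\eqref{eq:intro}, recovers from a single moment the result of \cite{GHS} that
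bi-monotonic convolution does not preserve probability measures.

\section{Bi-monotonic independence}\label{sec:indep}

A non-commutative space $(\A,\varphi)$ consists of a complex algebra and a
linear functional on it. No positivity is assumed. The symbol $\sqcup$ denotes
the free product without identification of units. For elements $a_1,\dots,a_n$
and $V=\{v_1<\dots<v_p\}\subset[n]$, put $a_V=a_{v_1}\cdots a_{v_p}$ and
$(a_1,\dots,a_n)|_V=(a_{v_1},\dots,a_{v_p})$. The empty product $a_\emptyset$
is an adjoined unit, on which every functional takes the value $1$.

A map $\chi:[n]\to\{\ell,r\}$ determines a total order $\prec_\chi$ on $[n]$:
first list $\chi^{-1}(\ell)$ increasingly, then list $\chi^{-1}(r)$
decreasingly. Its restriction to a subset $V$ is the order determined by
$\chi|_V$. The word \emph{between} always refers to $\prec_\chi$, whereas the
product $a_V$ is always taken in the usual order.

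\subsection{The bi-monotonic product}

Let $(\A_{k,\ell},\A_{k,r})$, $k=1,2$, be pairs of algebras, and let
$\varphi_k$ be a linear functional on $\B_k=\A_{k,\ell}\sqcup\A_{k,r}$,
extended unitally to $\X_k=\bC1\oplus\B_k$. Let $\delta$ be the unital
functional on $\X_1$ with kernel $\B_1$. In \cite[Definition 2.1]{GHS}, which
is modelled on \cite{F2006}, the bi-monotonic product is the first component of
the conditionally bi-free product of $(\varphi_1,\delta)$ and
$(\varphi_2,\varphi_2)$. We write out the definition of the latter
\cite[Section 3]{GS2017} in this case.

Put $\X_1^\circ=\B_1$ and $\X_2^\circ=\ker\varphi_2\subset\X_2$, and let
\[
\X=\bC\xi\oplus\bigoplus_{m\geq1}\ \bigoplus_{k_1\neq k_2\neq\cdots\neq k_m}
\X_{k_1}^\circ\otimes\cdots\otimes\X_{k_m}^\circ .
\]
Define a functional $\Phi$ on $\X$ by $\Phi(\xi)=1$ and
$\Phi(x_1\otimes\cdots\otimes x_m)=\varphi_{k_1}(x_1)\cdots\varphi_{k_m}(x_m)$.
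Let $\X(\ell,k)$ be spanned by $\xi$ and the tensors with $k_1\neq k$, and let
$\X(r,k)$ be spanned by $\xi$ and the tensors with $k_m\neq k$. Treating $1$
and $\xi$ as empty tensors, we have
\[
\X\cong\X_k\otimes\X(\ell,k)\qquad\text{and}\qquad\X\cong\X(r,k)\otimes\X_k.
\]
Let $\A_{k,\ell}$ act on $\X$ through the first decomposition and $\A_{k,r}$
through the second, in both cases by left multiplication on the factor $\X_k$.

\begin{defn}
The \emph{bi-monotonic product} $\varphi_1\bim\varphi_2$ is the functional
$a\mapsto\Phi(a\xi)$ on $\B_1\sqcup\B_2$.
\end{defn}

The result is a functional for the pair
$(\A_{1,\ell}\sqcup\A_{2,\ell},\,\A_{1,r}\sqcup\A_{2,r})$, so the product can
be iterated.

\subsection{Mixed moments and associativity}

Fix $\chi$. Given $\omega:[n]\to[N]$, call $\omega(j)$ the \emph{colour} of
$j$. Let $\sigma(\omega)$ be the partition of $[n]$ in which two points share a
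block if and only if they have the same colour and no point of smaller colour
lies between them. The following is the two-faced form of the familiar
factorization of monotonic mixed moments.

\begin{thm}\label{thm:assoc}
For $k\in[N]$, let $\varphi_k$ be a linear functional on
$\A_{k,\ell}\sqcup\A_{k,r}$, and let $\varphi$ be
$\varphi_1\bim\cdots\bim\varphi_N$ with any bracketing. If
$a_j\in\A_{\omega(j),\chi(j)}$ for $j\in[n]$, then
\begin{equation}\label{eq:mixed}
\varphi(a_1\cdots a_n)=\prod_{V\in\sigma(\omega)}\varphi_{\omega(V)}(a_V).
\end{equation}
In particular, $\bim$ is associative.
\end{thm}

The case of two pairs is \cite[Lemma 2.5]{GHS}. It can be read off from the
action on $\X$.

\begin{lem}\label{lem:two}
Let $N=2$, $W=\omega^{-1}(1)$, and $p=|W|$. Let $I_0,\dots,I_p$ be the gaps of
$W$, that is, the successive, possibly empty, $\prec_\chi$-intervals into which
the points of $W$ cut $[n]\setminus W$. Then
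\[
(\varphi_1\bim\varphi_2)(a_1\cdots a_n)
=\varphi_1(a_W)\,\varphi_2(a_{I_0})\cdots\varphi_2(a_{I_p}).
\]
\end{lem}

\begin{proof}
Sorting tensors according to whether they have no, one, or several factors from
$\B_1$ gives
\[
\X=\X_2\oplus(\X_2\otimes\B_1\otimes\X_2)\oplus\Z .
\]
On the first summand $\Phi=\varphi_2$, and on the second
$\Phi(y\otimes x\otimes z)=\varphi_2(y)\varphi_1(x)\varphi_2(z)$. On $\Z$ we
have $\Phi=0$, since two factors from $\B_1$ enclose a factor from
$\ker\varphi_2$. Moreover $\Z$ is invariant: the second pair preserves the
number of factors from $\B_1$, and the first pair cannot lower it because
$\B_1\X_1\subset\B_1$. Modulo $\Z$, the action is as follows, where
$x\in\B_1$ and $y,z\in\X_2$:
\[
\begin{array}{c|c|c}
 & a\cdot y & a\cdot(y\otimes x\otimes z)\\ \hline
a\in\A_{2,\ell} & ay & ay\otimes x\otimes z\\
a\in\A_{2,r} & ay & y\otimes x\otimes az\\
a\in\A_{1,\ell} & 1\otimes a\otimes y & \varphi_2(y)\,1\otimes ax\otimes z\\
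a\in\A_{1,r} & y\otimes a\otimes 1 & \varphi_2(z)\,y\otimes ax\otimes 1
\end{array}
\]
For the last entry of the third row, write $y=\varphi_2(y)1+y^\circ$ and note
that $a\otimes y^\circ\otimes x\otimes z\in\Z$. The fourth row is symmetric.

Apply $a_n,\dots,a_1$ to $\xi$ in turn. Until a letter of colour $1$ is met,
the letters simply multiply in $\X_2$, which settles the case $p=0$. For
$p\geq1$ we obtain
\[
a_1\cdots a_n\xi\equiv\varphi_2(a_{I_1})\cdots\varphi_2(a_{I_{p-1}})\;
a_{I_0}\otimes a_W\otimes a_{I_p}\pmod{\Z}.
\]
Indeed, each new index $j$ is the $\prec_\chi$-first point of $\{j,\dots,n\}$
if $\chi(j)=\ell$, and the last if $\chi(j)=r$. So the first letter of colour
$1$ to be applied produces a vector of the displayed form. The last column of
the table preserves this form: a letter of colour $2$ joins the outer gap on
its side, while a letter of colour $1$ joins $W$, turns that gap into an inner
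one, and opens an empty outer gap. Now apply $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:assoc}]
Use induction on $N$, the case $N=1$ being trivial. Write
$\varphi=\varphi'\bim\varphi''$, where $\varphi'$ involves the colours
$1,\dots,q$ and $\varphi''$ the others. Let $W=\{j:\omega(j)\leq q\}$, with
gaps $I_0,\dots,I_p$. Lemma \ref{lem:two} gives
$\varphi(a_1\cdots a_n)=\varphi'(a_W)\prod_i\varphi''(a_{I_i})$. Every colour
in $W$ is smaller than every colour outside $W$. Hence points outside $W$ do
not affect the blocks inside $W$, and points in different gaps never share a
block. As the gaps are intervals,
\[
\sigma(\omega)=\sigma(\omega|_W)\cup\sigma(\omega|_{I_0})\cup\dots\cup
\sigma(\omega|_{I_p}),
\]
and \eqref{eq:mixed} follows from the same formula for $\varphi'$ and
$\varphi''$.
\end{proof}

A linearly ordered family of pairs is \emph{bi-monotonically independent} if
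its joint moments are those of the bi-monotonic product, that is, if they are
given by \eqref{eq:mixed}.

\section{Bi-monotonic cumulants}\label{sec:cumulants}

\subsection{The dot operation}

Let $(\A_\ell,\A_r)$ be a pair of subalgebras of $(\A,\varphi)$. Pull $\varphi$
back to $\A_\ell\sqcup\A_r$ and form the bi-monotonic product of $N$ copies,
again denoted $\varphi$. For $a$ in $\A_\ell$ or $\A_r$, let
$N.a=a^{(1)}+\dots+a^{(N)}$ be the sum of its copies. It lies in the left or
right algebra of the product, respectively, so the operation can be repeated.
The axioms of \cite[Definition 3.1]{GHS} are the following.

\begin{defn}\label{def:cumulants}
\emph{Bi-monotonic cumulants} are maps
$K_\chi:\A_{\chi(1)}\times\dots\times\A_{\chi(n)}\to\bC$, given for all
$(\A_\ell,\A_r,\varphi)$, $n\geq1$, and $\chi:[n]\to\{\ell,r\}$, with the
properties below. We abbreviate $K_V=K_{\chi|_V}((a_1,\dots,a_n)|_V)$.
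\begin{enumerate}
\item Each $K_\chi$ is multilinear.
\item $\varphi(a_1\cdots a_n)=K_{[n]}+Q_\chi(K_V:\emptyset\neq V\subsetneq[n])$
for a polynomial $Q_\chi$ depending only on $\chi$.
\item (Extensivity) $K_\chi(N.a_1,\dots,N.a_n)=NK_\chi(a_1,\dots,a_n)$ for all
$N\geq1$.
\end{enumerate}
\end{defn}

Fix $\chi$ and $a_j\in\A_{\chi(j)}$. For non-empty
$V=\{v_1<\dots<v_p\}\subset[n]$, put
\[
m_V(N)=\varphi(N.a_{v_1}\cdots N.a_{v_p}),
\]
so that $m_V(1)=\varphi(a_V)$. Let $\Omega_k$ be the set of surjections
$[n]\to[k]$.

\begin{lem}\label{lem:key}
Each $m_V$ is a polynomial without constant term, and for all $s,t\in\bC$,
\begin{equation}\label{eq:key}
m_{[n]}(st)=\sum_{k=1}^n\binom sk\sum_{\omega\in\Omega_k}\
\prod_{V\in\sigma(\omega)}m_V(t).
\end{equation}
\end{lem}

\begin{proof}
Expand $N.a_1\cdots N.a_n$ as a sum over all $\omega:[n]\to[N]$ and apply
\eqref{eq:mixed}. The partition $\sigma(\omega)$ depends only on the relative
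order of the colours used, and $k$ colours can be chosen in $\binom Nk$ ways.
Hence
\begin{equation}\label{eq:binomial}
m_{[n]}(N)=\sum_{k=1}^n\binom Nk\sum_{\omega\in\Omega_k}\
\prod_{V\in\sigma(\omega)}\varphi(a_V).
\end{equation}
This formula, applied to each subtuple, proves the first assertion. Now apply
it to the tuple $(M.a_1,\dots,M.a_n)$. On the right, $\varphi(a_V)$ becomes
$m_V(M)$. The left side becomes $m_{[n]}(NM)$, because $N.(M.a_j)$ is the sum
of $NM$ copies of $a_j$ and $\bim$ is associative. So the two polynomials in
\eqref{eq:key} agree at all pairs of positive integers, and are therefore
equal.
\end{proof}

\begin{prop}\label{prop:cumulants}
Bi-monotonic cumulants exist and are unique. The cumulant $K_V$ is the
coefficient of $t$ in $m_V(t)$.
\end{prop}

\begin{proof}
For existence, define $K_\chi(a_1,\dots,a_n)$ to be the linear coefficient of
$m_{[n]}$. Comparing coefficients of $s$ in \eqref{eq:key} gives
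\[
t\,K_\chi(a_1,\dots,a_n)=\sum_{k=1}^n\frac{(-1)^{k-1}}{k}
\sum_{\omega\in\Omega_k}\ \prod_{V\in\sigma(\omega)}m_V(t).
\]
At $t=1$ this is a multilinear expression for $K_\chi$ in terms of moments,
which proves (1). Its term with $k=1$ is $\varphi(a_1\cdots a_n)$ and the other
terms involve only shorter moments, so solving successively for the moments
proves (2). At $t=N$ the right side is the same expression evaluated at
$(N.a_1,\dots,N.a_n)$, which proves (3).

For uniqueness, suppose (1)--(3) hold. Replace each $a_j$ in (2) by $z_ja_j$,
where $z_j\in\bC$, and compare coefficients of $z_1\cdots z_n$ using (1). This
shows that (2) remains true if we keep only the terms
$c_\pi\prod_{V\in\pi}K_V$ of $Q_\chi$ in which $\pi$ is a partition of $[n]$,
necessarily with $|\pi|\geq2$ blocks. Then (3) gives
\[
m_{[n]}(N)=NK_{[n]}+\sum_{|\pi|\geq2}c_\pi N^{|\pi|}\prod_{V\in\pi}K_V,
\]
so $K_{[n]}$ is the linear coefficient of $m_{[n]}$.
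\end{proof}

\subsection{The moment-cumulant formula}

\begin{defn}
Let $\pi$ be a partition of $[n]$ and $\lambda$ a linear order on its blocks.
The pair $(\pi,\lambda)$ is a \emph{bi-monotonic partition} if $\pi$ is
non-crossing for $\prec_\chi$, and a block $V$ comes after another block $W$ in
$\lambda$ whenever a point of $V$ lies between two points of $W$. These pairs
form the set $\BM(\chi)$.
\end{defn}

The non-crossing condition is implied by the other one, since each of two
crossing blocks would have to come after the other.

\begin{thm}\label{thm:main}
For every pair of subalgebras $(\A_\ell,\A_r)$ of a non-commutative space
$(\A,\varphi)$, every $n\geq1$ and $\chi:[n]\to\{\ell,r\}$, and all
$a_j\in\A_{\chi(j)}$,
\[
\varphi(a_1\cdots a_n)=\sum_{(\pi,\lambda)\in\BM(\chi)}\frac{1}{|\pi|!}
\prod_{V\in\pi}K_{\chi|_V}\big((a_1,\dots,a_n)|_V\big).
\]
\end{thm}

\begin{proof}
Taking $s=N$ and $t=1/N$ in \eqref{eq:key} gives
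\[
\varphi(a_1\cdots a_n)=\sum_{k=1}^n\sum_{\omega\in\Omega_k}
\binom Nk N^{-|\sigma(\omega)|}\prod_{V\in\sigma(\omega)}N\,m_V(1/N).
\]
Let $N\to\infty$. By Lemma \ref{lem:key} and Proposition \ref{prop:cumulants},
$N\,m_V(1/N)\to K_V$. Since $\sigma(\omega)$ refines the partition into the $k$
colour classes, $|\sigma(\omega)|\geq k$. Thus
$\binom NkN^{-|\sigma(\omega)|}$ tends to $1/k!$ if the blocks of
$\sigma(\omega)$ are the colour classes, and to $0$ otherwise.

A surjection $\omega\in\Omega_k$ is the same thing as a partition $\pi$ into
$k$ colour classes together with a linear order $\lambda$ on them. We have
$\sigma(\omega)=\pi$ exactly when no point of smaller colour lies between two
points of equal colour, that is, exactly when $(\pi,\lambda)\in\BM(\chi)$.
\end{proof}

\begin{exam}
Let $\chi=(\ell,r,\ell)$, so that $1\prec_\chi3\prec_\chi2$. Read in this
order, the elements of $\Omega_2$ are $112$, $221$, $122$, $211$, $121$, and
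$212$. Only the last has $|\sigma(\omega)|=3$ and disappears in the limit. All
six elements of $\Omega_3$ survive. Hence
\[
\varphi(a_1a_2a_3)=K_{\{1,2,3\}}+K_{\{1,3\}}K_{\{2\}}+K_{\{1\}}K_{\{2,3\}}
+\tfrac12K_{\{1,2\}}K_{\{3\}}+K_{\{1\}}K_{\{2\}}K_{\{3\}},
\]
in agreement with \cite[Example 3.10]{GHS}.
\end{exam}

\section{Non-positivity of bi-monotonic convolution}\label{sec:negative}

In \cite[Section 4]{GHS}, a $4\times4$ determinant of moments shows that the
bi-monotonic convolution of two probability measures on $\bR^2$ need not be a
probability measure. With a different choice of measures, one moment suffices.

Let $(a_1,b_1)$ and $(a_2,b_2)$ be bi-monotonically independent, with $a_k$ on
the left and $b_k$ on the right. Let the two pairs have the moments of the
coordinate functions under $\delta_{(-1,0)}$ and
$\frac12(\delta_{(4,0)}+\delta_{(0,1)})$, respectively. By Lemma
\ref{lem:two}, every word containing $b_1$ has moment zero, and
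\begin{align*}
\varphi\big((a_1+a_2)^2(b_1+b_2)^2\big)
&=\varphi(a_1^2)\varphi(b_2^2)+\varphi(a_1)\varphi(a_2b_2^2)\\
&\qquad+\varphi(a_2)\varphi(a_1)\varphi(b_2^2)+\varphi(a_2^2b_2^2)\\
&=\tfrac12+0-1+0=-\tfrac12 .
\end{align*}
No positive measure gives $x^2y^2$ a negative integral.

\end{document}
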